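\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\C{\mathbb C}
\newcommand\G{\mathcal G}
\newcommand\Bl{\mathcal Bl}
\newcommand\Cone{\mathcal C_1}
\newcommand\la{\lambda}
\newcommand\up{\upsilon}
\newcommand\ph{\varphi}
\newcommand\half{\tfrac12}
\newcommand\dia{\diamondsuit}
\DeclareMathOperator\aut{Aut}
\DeclareMathOperator\re{Re}

\begin{document}

\title[Aligned interpolation and harmonic measure]{Aligned interpolation in the symmetrised bidisc and harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Agler, Lykova and Young which characterises the $3$-point interpolation problems from the unit disc to the symmetrised bidisc $\G$ that are solvable by an aligned $\G$-inner function of degree at most $4$. The difficulty in the theorem is to show that a certain rational function is bounded by $2$ on the unit circle. This bound was originally obtained from a topological lemma on multifunctions and a division into cases. Here it is obtained by counting the signs of three differences of harmonic measures at the two ends of a path. The same argument covers all the degenerate cases.
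\end{abstract}

\maketitle

\section*{Contents}

\ref{intro}. Introduction \hfill Page \pageref{intro}

\ref{prelim}. Preliminaries \hfill \pageref{prelim}

\ref{terms}. The terms of the main theorem \hfill \pageref{terms}

\ref{cancel}. Candidates and cancellations \hfill \pageref{cancel}

\ref{bound}. A bound for $s$ on the circle \hfill \pageref{bound}

\ref{mainproof}. Proof of the main theorem \hfill \pageref{mainproof}

\ref{conclude}. Concluding reflections \hfill \pageref{conclude}

References \hfill \pageref{bibliog}

\section{Introduction}\label{intro}

Pick's theorem decides whether there is a holomorphic self-map of the open unit disc $\D$ with prescribed values at finitely many points. The corresponding question for maps from $\D$ to the {\em symmetrised bidisc}
\[
\G=\{(z+w,zw): z,w\in\D\}\subset\C^2
\]
arises in $H^\infty$ control and in the theory of invariant distances. For two interpolation nodes it was answered by Agler and Young \cite{AY04}. For three nodes, Agler, Lykova and Young \cite{ALY15} singled out a class of rational maps, the {\em aligned} functions, and showed that interpolation by these maps reduces to problems about scalar functions.

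The purpose of this paper is to give a simple proof of their result \cite[Theorem 1.1]{ALY15}. Its terms are defined in Section \ref{terms}. Roughly, condition $\Cone$ asks that a family of Nevanlinna-Pick problems derived from the data be solvable, and Problem $\dia$ asks for a Blaschke product with prescribed values at three points of $\D$ and at most three points of the unit circle $\T$.

\begin{theorem}\label{main}
For distinct points $\la_1,\la_2,\la_3\in\D$ and points $z_1,z_2,z_3\in\G$, the following two statements are equivalent.
\begin{enumerate}
\item Some aligned $\G$-inner function $h$ of degree at most $4$ satisfies $h(\la_j)=z_j$ for $j=1,2,3$.
\item The data $\la_j\mapsto z_j$ satisfy condition $\Cone$ extremally and actively, and the associated Problem $\dia$ has a solution.
\end{enumerate}
\end{theorem}

A solution $p$ of Problem $\dia$ determines a rational map $h=(s,p)$ that takes the right values at the $\la_j$. What is hard is to show that $h$ maps $\D$ into $\G$, and this comes down to the inequality $|s|\le2$ on $\T$. The proof in \cite{ALY15} distinguishes four cases and draws on \cite{AY04} and on the theory of the classes $\mathcal E_{\nu n}$ from \cite{ALY12}. In the principal case it constructs an upper semi-continuous family of circular arcs whose union $s$ must avoid, and then applies a topological `Snare Lemma' \cite[Sections 10 to 12]{ALY15}. (We follow the numbering of the arXiv version.)

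Several ideas below come from \cite{ALY15}: the formula for $s$, the two lemmas of Section \ref{cancel}, which we prove directly, and the device of testing $h$ against M\"obius functions that are prescribed at two out of three points of $\T$. The new step is Proposition \ref{sbound}. The arcs in \cite{ALY15} correspond to level curves of harmonic measure, and so their avoidance means that three continuous real functions $u_1,u_2,u_3$ do not vanish. If the inequality $|s|\le 2$ failed, there would be a path at one end of which exactly one $u_k$ is positive and at the other end of which exactly two are. The intermediate value theorem thus replaces the Snare Lemma, and the four cases merge into one.

Among related later results, Kosi\'nski and Zwonek \cite{KZ} proved, by lifting discs to a Cartan domain, that $3$-extremal maps into $\G$ are rational of degree at most $4$, and Agler, Lykova and Young \cite{ALY17} constructed rational $\G$-inner functions with prescribed royal nodes. We do not rely on these papers, and we know of no earlier proof of Theorem \ref{main} other than the original one.

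\section{Preliminaries}\label{prelim}

We write $\Delta$ for the closed unit disc, $d(f)$ for the degree of a rational function $f$ and $\Bl_n$ for the set of Blaschke products of degree at most $n$. Thus $\Bl_1$ consists of the unimodular constants and the group $\aut\D$ of M\"obius functions. A {\em Schur function} is a holomorphic map from $\D$ to $\Delta$. Recall that a Blaschke product of degree $n\ge1$ takes the value $1$ at exactly $n$ points, all in $\T$, and that its derivative does not vanish there.

Nevanlinna-Pick data $\la_j\mapsto w_j\in\D$, $j=1,2,3$, are {\em solvable} if some Schur function interpolates them. They are {\em extremally solvable} if, in addition, no holomorphic map from a neighbourhood of $\Delta$ to $\D$ does so. By Pick's theory (see \cite[Chapter 6]{AgMcC}), the data are extremally solvable if and only if some $q\in\Bl_2$ interpolates them, and $q$ is then the only Schur function that does.

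The distinguished boundary of $\G$ is $b\G=\{(z+w,zw):z,w\in\T\}$. We need two elementary criteria, which are due to Agler and Young \cite{AY04} and are recorded in \cite[Proposition 3.2]{ALY12}:
\begin{align}
(s,p)\in\G\ &\Leftrightarrow\ |s-\bar sp|<1-|p|^2,\label{critG}\\
(s,p)\in b\G\ &\Leftrightarrow\ |s|\le2,\ |p|=1\text{ and }s=\bar sp.\label{critb}
\end{align}
For $zs\ne2$ let
\[
\Phi(z,s,p)=\frac{2zp-s}{2-zs}.
\]
When $z\in\T$ we have $|2-zs|^2-|2zp-s|^2=4\left(1-|p|^2-\re z(s-\bar sp)\right)$. Hence, by \eqref{critG},
\begin{equation}\label{critPhi}
(s,p)\in\G\ \Leftrightarrow\ |s|<2\text{ and }|\Phi(z,s,p)|<1\text{ for all }z\in\T.
\end{equation}
By the maximum principle, $\T$ can be replaced by $\Delta$ in \eqref{critPhi}.

\section{The terms of the main theorem}\label{terms}

In this section we collect the definitions from \cite{ALY15} that enter into Theorem \ref{main}.

A holomorphic map $h=(s,p)$ from $\D$ to the closure of $\G$ is {\em $\G$-inner} if almost all its radial limits lie in $b\G$. If $h$ is also rational then, being bounded in $\D$, it has no poles in $\Delta$, and $h(\T)\subset b\G$. In this case $p$ is a finite Blaschke product, and the {\em degree} of $h$ is $d(p)$ (compare Lemma \ref{count}(1)). The {\em royal nodes} of $h$ are the points at which $s^2=4p$.

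\begin{definition}\label{aligned}
A rational $\G$-inner function $h=(s,p)$ of degree $n$ is {\em aligned} if $h(\D)\subset\G$, $n\le4$ and $h$ has at least $n-1$ distinct royal nodes in $\T$. When $n=4$ it is further required that, for some three of these nodes $\omega_1,\omega_2,\omega_3$, the points $\half s(\omega_j)\in\T$ be distinct and have the cyclic order opposite to that of the $\omega_j$.
\end{definition}

Now consider data $\la_j\mapsto z_j=(s_j,p_j)\in\G$, $j=1,2,3$, where the $\la_j\in\D$ are distinct.

\begin{definition}
The data satisfy {\em condition $\Cone$} if the Nevanlinna-Pick data
\begin{equation}\label{derived}
\la_j\mapsto\Phi(\up(\la_j),z_j),\qquad j=1,2,3,
\end{equation}
are solvable for every $\up\in\Bl_1$. An {\em auxiliary extremal} is an $m\in\Bl_1$ such that the data \eqref{derived} are extremally solvable when $\up=m$. Condition $\Cone$ holds {\em extremally and actively} if it holds and there is an auxiliary extremal in $\aut\D$.
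\end{definition}

An auxiliary extremal $m\in\aut\D$ determines a unique $q\in\Bl_2$ such that
\begin{equation}\label{defq}
q(\la_j)=\Phi(m(\la_j),z_j),\qquad j=1,2,3,
\end{equation}
and with it the following problem.

\medskip
\noindent{\bf Problem $\dia$.} {\em Find $p\in\Bl_4$ such that $p(\la_j)=p_j$ for $j=1,2,3$ and $p(\tau)=\overline{m(\tau)}^{\,2}$ at every root $\tau$ of the equation $mq=1$.}
\medskip

There may be more than one choice of $m$. We shall prove that statement (1) of Theorem \ref{main} follows if Problem $\dia$ is solvable for {\em some} auxiliary extremal $m\in\aut\D$, and that (1) implies its solvability for {\em every} such $m$.

\section{Candidates and cancellations}\label{cancel}

In this section we prove two lemmas on rational functions. The first concerns maps that have all the properties of a rational $\G$-inner function with values in $\G$, except possibly the bound on $s$.

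\begin{definition}
A {\em candidate of degree $n$} is a rational map $h=(s,p)$ without poles in $\Delta$ such that $p$ is a Blaschke product of degree $n$, $s=\bar sp$ on $\T$ and $h(\D)$ meets $\G$. For $\up\in\Bl_1$ we then define the rational function
\[
\ph_\up=\frac{2\up p-s}{2-\up s}.
\]
\end{definition}

The denominator is not identically zero, since $|s|<2$ at some point of $\D$. By \eqref{critb}, every aligned function is a candidate.

\begin{lemma}\label{count}
Let $h=(s,p)$ be a candidate of degree $n$ and let $\up\in\Bl_1$.
\begin{enumerate}
\item There are polynomials $S,P,D$ of degree at most $n$ such that $s=S/D$, $p=P/D$ and $D$ has no zeros in $\Delta$.
\item $|\ph_\up|=1$ on $\T$. If $2-\up s$ has at least $k$ distinct zeros in $\T$ then $d(\ph_\up)\le n+1-k$.
\item If $|s|\le2$ on $\T$ then $h$ is $\G$-inner and $h(\D)\subset\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
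(1) Write $p=P/D$ in lowest terms and let $S=Ds$, which has no poles in $\Delta$. The identity $S(\la)=P(\la)\overline{s(1/\bar\la)}$ holds on $\T$, and hence everywhere. It shows that $S$ has no poles in $\C\setminus\Delta$ and is $O(|\la|^n)$ at infinity.

(2) On $\T$ we have
\[
2\up p-s=\up p\,\overline{(2-\up s)}.
\]
Hence $|\ph_\up|=1$ on $\T$, and every zero of $2-\up s$ in $\T$ is a zero of $2\up p-s$. Write $\up=a/b$ in lowest terms. Then $\ph_\up=(2aP-bS)/(2bD-aS)$ is a quotient of polynomials of degree at most $n+1$ which have $k$ common zeros.

(3) By \eqref{critb}, $h(\T)\subset b\G$. Since $h(\D)$ meets $\G$, the maximum principle gives $|s|<2$ on $\D$. Therefore, for any constant $z\in\T$, the function $\ph_z$ has no poles in $\D$. It has modulus $1$ on $\T$ and, by \eqref{critPhi}, modulus less than $1$ somewhere in $\D$. Thus $|\ph_z|<1$ throughout $\D$, and \eqref{critPhi} yields $h(\D)\subset\G$.
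\end{proof}

The second lemma is a form of \cite[Lemma 8.1]{ALY15}, where it is proved by Schur reduction. We use a standard count of zeros instead.

\begin{lemma}\label{nopoles}
Let $\ph$ be a rational function of degree at most $3$ such that $|\ph|=1$ on $\T$. If $\ph$ agrees with a Schur function $f$ at three distinct points of $\D$ then $\ph$ has no poles in $\D$.
\end{lemma}

\begin{proof}
Write $\ph=A/B$, where $A,B$ are Blaschke products with no common zero, so that $d(A)+d(B)\le3$. Suppose that $B$ has a zero; then $d(A)\le2$. By Rouch\'e's theorem, for $0<r<1$ the function $A(\la)-rf(r\la)B(\la)$ has at most two zeros in $\D$. As $r\to1$ it converges locally uniformly to $A-fB$, which has at least three. By Hurwitz's theorem $A=fB$, and so $A$ and $B$ have a common zero, a contradiction.
\end{proof}

\section{A bound for $s$ on the circle}\label{bound}

In this section we show that condition $\Cone$ forces the inequality $|s|\le 2$.

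Let $J\subset\T$ be an open arc with distinct endpoints. Choose a linear fractional map $T$ of $\D$ onto the upper half plane that takes $J$ to the negative real axis. The {\em harmonic measure} of $J$ is the function $\theta_J=\frac1\pi\arg T$. We use only the following two of its properties.
\begin{enumerate}
\item[(H1)] $\theta_J$ is continuous on $\Delta$ except at the endpoints of $J$. It equals $1$ on $J$, equals $0$ on the complementary open arc and lies strictly between $0$ and $1$ on $\D$.
\item[(H2)] If $z,w\in\D$ and $\theta_J(z)=\theta_J(w)$ then there exists $\gamma\in\aut\D$ that fixes both endpoints of $J$ and maps $z$ to $w$.
\end{enumerate}
For (H2), observe that $T(w)=tT(z)$ for some $t>0$, and take $\gamma=T^{-1}\circ(tT)$.

\begin{proposition}\label{sbound}
Let $h=(s,p)$ be a candidate of degree $n\le4$. Suppose that
\begin{enumerate}
\item[\rm(a)] for some distinct points $\la_1,\la_2,\la_3\in\D$, the values $h(\la_j)$ lie in $\G$ and the data $\la_j\mapsto h(\la_j)$ satisfy condition $\Cone$, and
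\item[\rm(b)] for some $m\in\aut\D$, the function $2-ms$ has at least $n-1$ distinct zeros in $\T$.
\end{enumerate}
Then $|s|\le2$ on $\T$.
\end{proposition}

\begin{proof}
Choose a three-point set $\Sigma\subset\T$ that contains at least $n-1$ zeros of $2-ms$, and let $J_1,J_2,J_3$ be the three arcs of $\T\setminus m(\Sigma)$. Define
\[
u_k(\la)=\theta_{J_k}\!\left(\frac{2}{s(\la)}\right)-\theta_{J_k}(m(\la)),\qquad k=1,2,3,
\]
at all points $\la\in\Delta$ for which $2/s(\la)$ and $m(\la)$ both lie in $\Delta\setminus m(\Sigma)$. By (H1) these functions are continuous. We claim that
\begin{equation}\label{claim}
\la\in\D,\quad |s(\la)|>2,\quad u_k(\la)=0\qquad\Rightarrow\qquad s(\la)^2=4p(\la).
\end{equation}

Indeed, for such a $\la$, (H2) provides $\gamma\in\aut\D$ that fixes the endpoints of $J_k$ and maps $m(\la)$ to $2/s(\la)$. The M\"obius function $\up=\gamma\circ m$ agrees with $m$ at two of the three points of $\Sigma$, and so $2-\up s$ has at least $n-2$ distinct zeros in $\T$. By Lemma \ref{count}(2), $\ph_\up$ is unimodular on $\T$ and $d(\ph_\up)\le3$. By (a), $\ph_\up$ agrees with a Schur function at $\la_1,\la_2,\la_3$. Hence, by Lemma \ref{nopoles}, $\ph_\up$ has no pole at $\la$. Its denominator $2-\up s$ vanishes at $\la$, and therefore so does its numerator $2\up p-s$. Thus $s^2=2\up sp=4p$ at $\la$, which proves \eqref{claim}.

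Now suppose that $|s(\zeta)|>2$ for some $\zeta\in\T$. By continuity we may take $\zeta\notin\Sigma$. The function $s^2-4p$ does not vanish at $\zeta$, and $s$ is not constant, because $|s(\la_1)|<2$. Hence the set
\[
F=\{\la\in\D: s(\la)^2=4p(\la)\ \text{ or }\ 2/s(\la)\in m(\Sigma)\}
\]
is finite. Pick a point of $\D\setminus F$ at which $|s|<2$ and join it to $\zeta$ by a path that lies in $\D\setminus F$ except for its endpoint $\zeta$. Let $\mu$ be the last point of the path at which $|s|=2$. On the part of the path from $\mu$ to $\zeta$ the functions $u_k$ are defined and continuous, and by \eqref{claim} none of them vanishes between $\mu$ and $\zeta$.

We read off the signs at the two ends from (H1).
\begin{itemize}
\item At $\mu$, the point $2/s(\mu)$ lies on exactly one of the arcs $J_k$, while $m(\mu)\in\D$. Hence {\em one} $u_k(\mu)$ is positive and the other two are negative.
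\item At $\zeta$, the point $m(\zeta)$ lies on exactly one of the arcs $J_k$, while $2/s(\zeta)\in\D$. Hence {\em two} of the $u_k(\zeta)$ are positive and the other is negative.
\end{itemize}
Some $u_k$ therefore changes sign along the path, contrary to the intermediate value theorem.
\end{proof}

\begin{example}
Hypothesis (b) alone does not suffice. Take the formula of \cite[Example 4.5(2)]{ALY15},
\[
h(\la)=\left(\frac{2(1-r)\la^2}{1+r\la^3},\ \frac{\la(\la^3+r)}{1+r\la^3}\right),
\]
with $-1<r<0$. This is a candidate of degree $4$. For $m(\la)=-\la$ the function $2-ms=2(1+\la^3)/(1+r\la^3)$ has three zeros in $\T$, and yet $s(1)>2$.
\end{example}

\section{Proof of Theorem \ref{main}}\label{mainproof}

(2)$\Rightarrow$(1) Let $m\in\aut\D$ be an auxiliary extremal, let $q\in\Bl_2$ satisfy \eqref{defq} and let $p$ be any solution of the corresponding Problem $\dia$. Put $n=d(p)\le 4$ and $h=(s,p)$, where
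\begin{equation}\label{defs}
s=\frac{2(mp-q)}{1-mq}.
\end{equation}
The denominator has at most three zeros. They are simple and lie in $\T$, and at any such zero $\tau$ we have $(mp)(\tau)=\overline{m(\tau)}=q(\tau)$. Hence $s$ has no poles in $\Delta$. On solving equation \eqref{defq} for $s_j$ we obtain $s(\la_j)=s_j$, so that $h(\la_j)=z_j$. On $\T$,
\[
\bar sp=\frac{2(\bar m-\bar qp)}{1-\bar m\bar q}=\frac{2(q-mp)}{mq-1}=s.
\]
Thus $h$ is a candidate of degree $n$. Moreover
\[
2-ms=\frac{2(1-m^2p)}{1-mq}.
\]
Here the numerator has $n+2$ distinct zeros in $\T$ and the denominator has at most $3$, and so $2-ms$ has at least $n-1$ distinct zeros in $\T$. By Proposition \ref{sbound}, $|s|\le2$ on $\T$. By Lemma \ref{count}(3), $h$ is $\G$-inner and $h(\D)\subset\G$.

Let $\omega\in\T$ be a zero of $2-ms$. Then $\half s(\omega)=\overline{m(\omega)}$, and so $s^2=|s|^2p=4p$ at $\omega$. Hence $h$ has at least $n-1$ royal nodes in $\T$ at which $\half s=\bar m$. Since $\bar m$ is injective on $\T$ and reverses cyclic order, $h$ is aligned.

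\medskip
(1)$\Rightarrow$(2) Let $h=(s,p)$ be an aligned function of degree $n$ such that $h(\la_j)=z_j$. For each $\up\in\Bl_1$, $\ph_\up$ is a Schur function that interpolates the data \eqref{derived}. Thus condition $\Cone$ holds.

At a royal node in $\T$ we have $|s|=2$. We claim that
\begin{equation}\label{choosem}
\text{some } m\in\aut\D \text{ agrees with } \half\bar s \text{ at } n-1 \text{ distinct royal nodes in } \T.
\end{equation}
The group $\aut\D$ can carry any triple of distinct points of $\T$ to any other in the same cyclic order, and hence any pair of distinct points to any other. So \eqref{choosem} is clear when $n\le2$, and follows from Definition \ref{aligned} when $n=4$.

When $n=3$ it is enough to show that $s$ takes different values at distinct royal nodes $\omega_1,\omega_2\in\T$. On $\T$ we have $4p-s^2=p\,(4-|s|^2)$, and the last factor is non-negative. Hence $4p-s^2$ vanishes to order at least $2$ at $\omega_1$ and $\omega_2$ (this observation also appears in \cite[Section 2]{ALY17}). If $s(\omega_1)=s(\omega_2)=2c$, where $c\in\T$, then the same is true of
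\[
c^2-cs+p=\left(c-\half s\right)^2+\tfrac14(4p-s^2).
\]
By Lemma \ref{count}(1) this function has degree at most $3$, and so it is identically zero. That is impossible, for both roots of $x^2-s_1x+p_1$ lie in $\D$. This proves \eqref{choosem}.

For $m$ as in \eqref{choosem}, $2-ms$ has at least $n-1$ distinct zeros in $\T$. By Lemma \ref{count}(2), the Schur function $\ph_m$ is a Blaschke product of degree at most $2$. Hence $m$ is an auxiliary extremal, and $\Cone$ holds extremally and actively.

Finally, let $m\in\aut\D$ be any auxiliary extremal and let $q\in\Bl_2$ satisfy \eqref{defq}. The Schur function $\ph_m$ satisfies the same conditions, and so $\ph_m=q$ by uniqueness. Equivalently,
\[
s(1-mq)=2(mp-q).
\]
A root $\tau$ of $mq=1$ lies in $\T$, where $s$ is finite. Therefore $(mp)(\tau)=q(\tau)=\overline{m(\tau)}$, that is, $p(\tau)=\overline{m(\tau)}^{\,2}$. Since also $p\in\Bl_4$ and $p(\la_j)=p_j$, the function $p$ solves Problem $\dia$. \hfill$\square$

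\section{Concluding reflections}\label{conclude}

The proof describes all the aligned solutions. For a fixed auxiliary extremal $m\in\aut\D$ they are exactly the maps $(s,p)$ in which $p$ solves Problem $\dia$ and $s$ is given by equation \eqref{defs}. This holds for all data satisfying (2), including those that lie on the variety $s^2=4p$ and those for which the Pick matrix of $\la_j\mapsto p_j$ is singular.

The argument also shows where the restriction to degree $4$ is used. Lemma \ref{nopoles} applies once there are $n-2$ cancellations in $\ph_\up$, and a M\"obius function $\up$ can be prescribed at two points of $\T$, but not at three, and still be free to move. We have not addressed here the conjecture of \cite{ALY12} that condition $\Cone$ by itself suffices for the solvability of a $3$-point problem.

\end{document}
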